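\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sao}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\rate}{\Phi_-}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\til}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Lower tail of the KPZ equation via coherent states]
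{Lower tail large deviations of the KPZ equation via coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be the Hopf--Cole solution of the KPZ equation started from the narrow wedge.
Tsai proved that the lower tail of $h(2t,0)+\frac{t}{12}$ obeys a large deviation principle with speed $t^2$,
by computing an exponential moment of the spectrum of the stochastic Airy operator.
We give a short proof of this result in its full generality.
The two Berezin--Lieb inequalities compare a sum over eigenvalues with an integral over phase space.
One of them bounds the exponential moment from above by that of a single Gaussian variable.
The other, after a Cameron--Martin shift, gives the matching lower bound.
The argument uses no property of the operator beyond its construction, and it gives an upper bound at every finite time.
\end{abstract}

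\maketitle

\section{Introduction}
\label{sect:intro}

This article gives a short proof of the lower tail Large Deviation Principle (LDP) for the Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86}
\begin{align*}
	\partial_t h = \tfrac12 \partial_{xx} h + \tfrac12 (\partial_x h)^2 + \xi,
\end{align*}
driven by a spacetime white noise $\xi$ on $[0,\infty)\times\R$.
We work with the \textbf{Hopf--Cole solution} for the \textbf{narrow wedge} initial condition.
This is $h:=\log Z$, where $Z$ is the mild solution of $\partial_t Z=\frac12\partial_{xx}Z+\xi Z$ with $Z(0,x)=\delta(x)$,
which is strictly positive for $t>0$ \cite{Mue91}.

For large $t$, the centered height $h(2t,0)+\frac{t}{12}$ is typically of order $t^{1/3}$ \cite{ACQ11}.
A downward deviation of order $t$ has probability $e^{-\Theta(t^2)}$, as shown by Corwin and Ghosal \cite{CG20}.
The exact rate function was predicted by Sasorov, Meerson and Prolhac \cite{SMP17}, and by other methods in \cite{CGKLT18,KLP18}.
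The prediction was proved by Tsai.

\begin{theorem}[\cite{Tsa22}]
\label{thm:kpz}
For every $\zeta\in(0,\infty)$,
\begin{align*}
	\lim_{t\to\infty} \frac{1}{t^2}\log \Pr\big[ h(2t,0)+\tfrac{t}{12} < -\zeta t \big] = -\rate(-\zeta),
\end{align*}
where
\begin{align}
	\label{eq:rate}
	\rate(z) := \tfrac{4}{15\pi^6}(1-\pi^2z)^{\frac52}-\tfrac{4}{15\pi^6}+\tfrac{2}{3\pi^4}z-\tfrac{1}{2\pi^2} z^2,
	\qquad z\leq 0.
\end{align}
\end{theorem}

As in \cite{CG20,Tsa22}, we reach the KPZ equation through an identity of Borodin and Gorin.
For $\beta>0$ and a standard Brownian motion $B$, the \textbf{stochastic Airy operator} is
\begin{align*}
	\sao_\beta := -\frac{\d^2}{\d x^2} + x + \frac{2}{\sqrt\beta}B'(x)
\end{align*}
on $L^2(0,\infty)$, with a Dirichlet condition at $0$; its definition is recalled in Section~\ref{sect:tool}.
Write $\lambda_1(\sao_\beta)\leq\lambda_2(\sao_\beta)\leq\ldots$ for its eigenvalues.
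By \cite{RRV11}, their negatives form the GUE Airy point process when $\beta=2$, and the GOE one when $\beta=1$.
With
\begin{align*}
	\phi_t(\lambda) := \log\big(1+\exp(-t^{\frac13}\lambda)\big),
\end{align*}
the identity \cite[Theorem~2.1]{BG16} states that, for all $t>0$ and $\zeta\in\R$,
\begin{align}
	\label{eq:BG}
	\Ex\Big[ \exp\Big( -e^{h(2t,0)+\frac{t}{12}+t\zeta} \Big) \Big]
	=
	\Ex\Big[ \exp\Big( -\sum_{k=1}^\infty \phi_t\big(\lambda_k(\sao_2)-t^{\frac23}\zeta\big) \Big) \Big].
\end{align}
Theorem~\ref{thm:kpz} then follows quickly from the case $(\beta,L)=(2,1)$ of the next theorem, which carries all the difficulty.

\begin{theorem}[\cite{Tsa22}]
\label{thm:main}
For all $\zeta,\beta,L\in(0,\infty)$,
\begin{align}
	\label{eq:main}
	\lim_{t\to\infty} \frac{1}{t^2}\log \Ex\Big[ \exp\Big( -L\sum_{k=1}^\infty \phi_t\big(\lambda_k(\sao_\beta)-t^{\frac23}\zeta\big) \Big) \Big]
	= -J(\zeta),
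\end{align}
where $J(\zeta) := L\,(\frac{2L}{\beta})^5\,\rate\big(-(\frac{\beta}{2L})^2\zeta\big)$.
\end{theorem}

The case $(\beta,L)=(1,\frac12)$ concerns the half-line.
Let $h^\hf$ be the narrow wedge Hopf--Cole solution on $[0,\infty)$ with boundary parameter $A=-\frac12$, as in \cite[Definition~7.1]{BBCW18}.
By \cite[Theorem~B]{BBCW18} and \cite{Par19}, for all $t>0$ and $\zeta\in\R$,
\begin{align}
	\label{eq:BBCW}
	\Ex\Big[ \exp\Big( -\tfrac14 e^{h^\hf(2t,0)+\frac{t}{12}+t\zeta} \Big) \Big]
	=
	\Ex\Big[ \exp\Big( -\frac12\sum_{k=1}^\infty \phi_t\big(\lambda_k(\sao_1)-t^{\frac23}\zeta\big) \Big) \Big].
\end{align}

\begin{corollary}[\cite{Tsa22}]
\label{cor:half}
For every $\zeta\in(0,\infty)$,
\begin{align*}
	\lim_{t\to\infty} \frac{1}{t^2}\log \Pr\big[ h^\hf(2t,0)+\tfrac{t}{12} < -\zeta t \big] = -\tfrac12\rate(-\zeta).
\end{align*}
\end{corollary}

We know of three earlier rigorous approaches.
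The proof in \cite{Tsa22}, reviewed in \cite{Tsa21}, uses the Riccati transform to cut $\sao_\beta$ into independent operators on mesoscopic intervals.
For the upper bound, it passes to periodic boundary conditions by interlacing,
and controls the resulting error through a tail estimate for a Neumann ground state.
Cafasso and Claeys \cite{CC22} analyze \eqref{eq:BG} through a Riemann--Hilbert problem.
This gives finer asymptotics, but relies on the determinantal structure at $\beta=2$.
Zhong \cite{Zho19,Zho24} establishes large deviations for the Airy point process itself, along the Coulomb gas route proposed in \cite{CGKLT18}.

Our proof of Theorem~\ref{thm:main} needs no Riccati transform, no partition into intervals, no change of boundary condition, and no tail estimate for eigenvalues.
The only fact it takes from the theory of $\sao_\beta$ is that this operator is well defined and bounded below, with discrete spectrum (Proposition~\ref{prop:sao}).
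The remaining tools are Plancherel's theorem, Jensen's inequality and the Cameron--Martin formula.

\subsection{A heuristic of the proof}
\label{sect:heu}
For motivation, we recall from \cite{Tsa22} where $J$ comes from. Set
\begin{align}
	\label{eq:G}
	\sigma := \frac{2}{\sqrt\beta},
	\qquad
	\calG_t := L\sum_{k=1}^\infty \phi_t\big(\lambda_k(\sao_\beta)-t^{\frac23}\zeta\big),
\end{align}
and, with $y_+:=\max\{y,0\}$,
\begin{align}
	\label{eq:F}
	F(y) := \frac{L}{2\pi}\int_\R (\zeta-y-p^2)_+\,\d p = \frac{2L}{3\pi}(\zeta-y)_+^{\frac32}.
\end{align}
Pretend that $B'(x)$ is a slowly varying function $t^{2/3}v(t^{-2/3}x)$.
Weyl's rule assigns one eigenvalue to each area $2\pi$ of the phase plane.
Since $\phi_t(\lambda)\approx t^{1/3}(-\lambda)_+$, it predicts $\calG_t\approx t^2\int_0^\infty F(x+\sigma v(x))\,\d x$.
The Gaussian weight of this profile is $\exp(-\frac{t^2}{2}\int v^2)$, so one expects
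\begin{align*}
	J(\zeta) = \int_0^\infty \min_{v\in\R}\big\{ F(x+\sigma v)+\tfrac12 v^2 \big\}\,\d x.
\end{align*}
The obstacle is that $B'$ need not vary slowly.
Oscillations at the wavelength $t^{-1/3}$ of the eigenfunctions can invalidate Weyl's rule,
and one must show that they offer no cheaper way to make $\calG_t$ small.

\subsection{Overview of the proof}
We test $\sao_\beta$ on \textbf{coherent states}, which are plane waves $e^{\mathrm{i}px}$ cut off to a window $[q,q+1]$.
The modulus of such a state does not depend on $p$, so its energy involves the noise only through an average over the window.
Jensen's inequality then shows that, for almost every path $B$, the sum $\calG_t$ is at least Weyl's prediction for the averaged noise, up to a constant shift of the energy.
This removes the obstacle.
Replacing the convex function $F$ by its tangent lines bounds $\calG_t$ from below by a Gaussian variable, and the upper bound follows.

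For the lower bound we add the optimal drift to $B$.
With probability bounded away from zero, the noise that remains is absorbed by an $\e$-fraction of $-\frac{\d^2}{\d x^2}+x$, plus a constant.
Jensen's inequality, now applied over the phase plane, bounds $\calG_t$ from above by a deterministic integral.

Several ingredients are borrowed.
The variational problem, its minimizer, the change of measure and the reduction in Section~\ref{sect:kpz} come from \cite{Tsa22}.
So does the observation that plane waves see only an average of the noise, which is used there on a circle.
The two uses of Jensen's inequality are the inequalities of Berezin \cite{Ber72} and Lieb \cite{Lie73},
and coherent states are a classical route to eigenvalue sums; see \cite[Chapter~12]{LL01}.
In \cite{RRV11}, a single trial function and a Gaussian estimate bound the left tail of the Tracy--Widom law,
and our upper bound can be viewed as a version of that argument for many eigenvalues.
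The absorption of the noise is also from \cite{RRV11}; see \cite{Vir14}.
Our contribution is to show that coherent states, applied to $\sao_\beta$ on the whole half-line, yield both sharp bounds.

\subsection{Quantitative bounds}
The upper bound is proved without taking a limit (Proposition~\ref{prop:up}).
Setting $c_0:=\pi^2+\frac12$, we obtain for \emph{all} $t,\zeta\in(0,\infty)$ that
\begin{align}
	\label{eq:finite}
	\Pr\big[ h(2t,0)+\tfrac{t}{12} < -\zeta t - c_0t^{\frac13} \big] \leq \exp\big( 1-t^2\rate(-\zeta) \big).
\end{align}
The same holds for $h^\hf$, with $\frac12\rate$ in place of $\rate$.

\subsection*{Outline}
Section~\ref{sect:tool} recalls the operator and proves three elementary lemmas.
Section~\ref{sect:main} proves Theorem~\ref{thm:main}.
Section~\ref{sect:kpz} deduces Theorem~\ref{thm:kpz}, Corollary~\ref{cor:half} and \eqref{eq:finite}.

\section{Basic tools}
\label{sect:tool}
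Fix $\zeta,\beta,L\in(0,\infty)$, and keep the notation \eqref{eq:G}--\eqref{eq:F} and $c_0=\pi^2+\frac12$.
Functions on $[0,\infty)$ are extended by zero to $\R$.
The symbols $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to the complex space $L^2(\R)$.

The operator $\sao_\beta$ is defined through its quadratic form. Let
\begin{align*}
	Q_\infty(f) := \int_0^\infty \big( |f'(x)|^2 + x|f(x)|^2 \big)\,\d x,
	\qquad
	\dom := \big\{ f\in H^1_0(0,\infty) : Q_\infty(f)<\infty \big\},
\end{align*}
and equip $\dom$ with the norm $(Q_\infty(f)+\norm{f}^2)^{1/2}$.
For compactly supported $f\in\dom$, set $\int|f|^2\,\d B := -\int (|f|^2)'B\,\d x$.
We use the following standard construction; see also \cite[Section~4.5]{AGZ10} and \cite{Min15}.

\begin{proposition}[{\cite[Section~2]{RRV11}}]
\label{prop:sao}
Let $\beta>0$. Almost surely, $f\mapsto\int|f|^2\,\d B$ extends continuously to $\dom$, and
\begin{align*}
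	Q_\beta(f) := Q_\infty(f) + \frac{2}{\sqrt\beta}\int|f|^2\,\d B,
	\qquad f\in\dom,
\end{align*}
is the closed form of a self-adjoint operator $\sao_\beta$ that is bounded below and has discrete spectrum.
Thus, with $\lambda_k=\lambda_k(\sao_\beta)$, there is an orthonormal basis $\{u_k\}_{k\geq1}\subset\dom$ of $L^2(0,\infty)$ such that
\begin{align}
	\label{eq:spectral}
	Q_\beta(f) = \sum_{k=1}^\infty \lambda_k\,|\ip{f}{u_k}|^2,
	\qquad f\in\dom.
\end{align}
\end{proposition}

We now introduce the coherent states. The window $g(x):=\sqrt2\sin(\pi x)\ind_{[0,1]}(x)$ satisfies
\begin{align}
	\label{eq:window}
	\int g^2\,\d x = 1,
	\qquad
	\int xg^2\,\d x = \tfrac12,
	\qquad
	\int (g')^2\,\d x = \pi^2,
	\qquad
	\int gg'\,\d x = 0.
\end{align}
For $(p,q)\in\R^2$ and $f\in\dom$, define
\begin{align*}
	g_{p,q}(x) := e^{\mathrm{i}px}g(x-q),
	\qquad
	m_f(p,q) := \frac{1}{2\pi}|\ip{f}{g_{p,q}}|^2.
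\end{align*}
When $q\geq0$, the function $g_{p,q}$ belongs to $\dom$ and has $\norm{g_{p,q}}=1$. By \eqref{eq:window}, its energy is
\begin{align}
	\label{eq:energy}
	Q_\beta(g_{p,q}) = p^2+q+c_0+\sigma W(q),
	\qquad
	W(q) := \int g^2(x-q)\,\d B(x).
\end{align}

\begin{lemma}
\label{lem:m}
Let $f\in\dom$ with $\norm{f}=1$. Then $m_f$ is a probability density on $\R^2$ that vanishes for $q\leq-1$.
Moreover, for every bounded measurable $V:\R\to\R$,
\begin{align*}
	\iint (p^2+q)\,m_f\,\d p\,\d q \leq Q_\infty(f)+c_0,
	\qquad
	\iint V(q)\,m_f\,\d p\,\d q = \int (V*g^2)\,|f|^2\,\d x.
\end{align*}
\end{lemma}

\begin{proof}
The map $p\mapsto\ip{f}{g_{p,q}}$ is the Fourier transform of $f\,g(\cdot-q)\in H^1(\R)$, which is zero for $q\leq-1$.
Plancherel's theorem gives
\begin{align*}
	\int m_f\,\d p = \int |f(x)|^2g^2(x-q)\,\d x,
	\qquad
	\int p^2m_f\,\d p = \int \big|f'(x)g(x-q)+f(x)g'(x-q)\big|^2\,\d x.
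\end{align*}
Integrate the first identity in $q$ against $1$, $V(q)$ and $q$, and use \eqref{eq:window}.
This gives the total mass $1$, the formula for $V$, and $\iint q\,m_f=\int x|f|^2\,\d x-\frac12$.
Integrating the second identity in $q$ gives $\iint p^2m_f=\norm{f'}^2+\pi^2$, since the cross term contains the factor $\int gg'=0$.
\end{proof}

\begin{lemma}[Berezin--Lieb inequalities]
\label{lem:BL}
Fix a path $B$ for which the conclusions of Proposition~\ref{prop:sao} hold.
Let $\psi:\R\to[0,\infty)$ be convex and nonincreasing.
\begin{enumerate}
\item[(a)] We have
\begin{align*}
	\sum_{k=1}^\infty\psi(\lambda_k) \geq \frac{1}{2\pi}\int_0^\infty\!\!\int_\R \psi\big(Q_\beta(g_{p,q})\big)\,\d p\,\d q.
\end{align*}
\item[(b)] Let $H:\R\times(-1,\infty)\to\R$ be measurable and bounded below.
If $Q_\beta(f)\geq\iint H\,m_f\,\d p\,\d q$ for all $f\in\dom$ with $\norm{f}=1$, then
\begin{align*}
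	\sum_{k=1}^\infty\psi(\lambda_k) \leq \frac{1}{2\pi}\int_{-1}^\infty\!\int_\R \psi\big(H(p,q)\big)\,\d p\,\d q.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
By Bessel's inequality, $\sum_k 2\pi m_{u_k}(p,q)\leq1$. Equality holds for $q\geq0$, because $g_{p,q}$ then lies in $L^2(0,\infty)$.

(a) For $q\geq0$, formula \eqref{eq:spectral} expresses $Q_\beta(g_{p,q})$ as the average of the $\lambda_k$ with weights $2\pi m_{u_k}(p,q)$.
By Jensen's inequality, $\frac{1}{2\pi}\psi(Q_\beta(g_{p,q}))\leq\sum_k\psi(\lambda_k)\,m_{u_k}(p,q)$.
Integrate over $\{q\geq0\}$, where each $m_{u_k}$ has mass at most $1$.

(b) We have $\lambda_k=Q_\beta(u_k)\geq\iint H\,m_{u_k}$.
Monotonicity and Jensen's inequality give $\psi(\lambda_k)\leq\iint\psi(H)\,m_{u_k}$.
Now sum over $k$.
\end{proof}

The last lemma solves the scalar problem of Section~\ref{sect:heu}. For $x\geq0$, set
\begin{align*}
	\gamma := \frac{2L}{\pi\beta},
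	\qquad
	r(x) := \sqrt{\gamma^2+(\zeta-x)_+}-\gamma,
	\qquad
	v_*(x) := \frac{\sigma L}{\pi}\,r(x).
\end{align*}
The function $v_*$ is bounded, nonnegative and supported in $[0,\zeta]$.

\begin{lemma}
\label{lem:v}
For all $x\geq0$ and $w\in\R$,
\begin{align}
	\label{eq:tangent}
	F(x+\sigma w) \geq F(x+\sigma v_*(x)) + v_*(x)^2 - v_*(x)\,w.
\end{align}
Furthermore,
\begin{align}
	\label{eq:value}
	\int_0^\infty F(x+\sigma v_*(x))\,\d x + \tfrac12\norm{v_*}^2 = J(\zeta).
\end{align}
\end{lemma}

\begin{proof}
Since $\sigma v_*=2\gamma r$ and $r^2+2\gamma r=(\zeta-x)_+$, we have $(\zeta-x-\sigma v_*)_+=r^2$.
Hence $\sigma F'(x+\sigma v_*)=-\frac{\sigma L}{\pi}r=-v_*$.
So \eqref{eq:tangent} says that the convex function $w\mapsto F(x+\sigma w)$ lies above its tangent line at $v_*(x)$.

For $x\in[0,\zeta]$, put $y:=\zeta-x=r^2+2\gamma r$. Expanding $(\gamma^2+y)^{3/2}=(r+\gamma)^3$ shows that
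\begin{align*}
	F(x+\sigma v_*)+\tfrac12v_*^2
	= \tfrac{L}{\pi}\big( \tfrac23r^3+\gamma r^2 \big)
	= \tfrac{L}{\pi}\big( \tfrac23(\gamma^2+y)^{\frac32}-\tfrac23\gamma^3-\gamma y \big).
\end{align*}
The left side vanishes for $x>\zeta$. Integrating over $y\in[0,\zeta]$ and comparing with \eqref{eq:rate}, we get
\begin{align*}
	\tfrac{L}{\pi}\big( \tfrac{4}{15}(\gamma^2+\zeta)^{\frac52}-\tfrac{4}{15}\gamma^5-\tfrac23\gamma^3\zeta-\tfrac12\gamma\zeta^2 \big)
	= L(\pi\gamma)^5\,\rate\big(-(\pi\gamma)^{-2}\zeta\big),
\end{align*}
which is $J(\zeta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:main}
Both bounds use the same drift and the same Gaussian variable. Define
\begin{align*}
	V(q) := t^{\frac23}v_*(t^{-\frac23}q),
	\qquad
	U := V*g^2,
	\qquad
	X := \int_0^\infty U(x)\,\d B(x).
\end{align*}
The function $U$ is $C^1$, with compact support in $[0,\infty)$.
The variable $X$ is a centered Gaussian. Since $g^2$ is a probability density, its variance satisfies
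\begin{align}
	\label{eq:var}
	\Ex[X^2] = \norm{U}^2 \leq \norm{V}^2 = t^2\norm{v_*}^2.
\end{align}

\subsection{Lower bound}
\label{sect:lower}
We proceed in three steps.

\medskip
\noindent\textbf{Step 1: change of measure.}
Let $\til B(x):=B(x)+\int_0^xU(y)\,\d y$.
The law of $\til B$ is equivalent to that of $B$, so Proposition~\ref{prop:sao} and Lemma~\ref{lem:BL} apply to $\til B$ almost surely.
Write $\til Q_\beta$ and $\til\calG_t$ for the form and the sum built from $\til B$. Then
\begin{align}
	\label{eq:shifted}
	\til Q_\beta(f) = Q_\beta(f)+\sigma\int U|f|^2\,\d x,
\end{align}
and the Cameron--Martin formula gives
\begin{align}
	\label{eq:CM}
	\Ex\big[e^{-\calG_t}\big] = \Ex\big[ \exp\big( -\til\calG_t-X-\tfrac12\norm{U}^2 \big) \big].
\end{align}

\medskip
\noindent\textbf{Step 2: absorbing the noise.}
Fix $\e\in(0,1)$. With all forms built from the same $B$, we have the identity
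\begin{align}
	\label{eq:split}
	Q_\beta = (1-\e)\,Q_\infty+\e\,Q_{\e^2\beta}.
\end{align}
Proposition~\ref{prop:sao}, applied with $\e^2\beta$ in place of $\beta$, shows that $\lambda_1(\sao_{\e^2\beta})>-\infty$ almost surely.
Choose a constant $K\geq0$, independent of $t$, such that $\e\lambda_1(\sao_{\e^2\beta})\geq c_0-K$ with probability at least $\frac34$.
Since $\Pr[X\leq0]\geq\frac12$, the event
\begin{align*}
	\Omega_t := \big\{ \e\lambda_1(\sao_{\e^2\beta})\geq c_0-K \big\}\cap\{X\leq0\}
\end{align*}
has probability at least $\frac14$.
On $\Omega_t$, by \eqref{eq:shifted}, \eqref{eq:split} and Lemma~\ref{lem:m}, every $f\in\dom$ with $\norm{f}=1$ satisfies
\begin{align*}
	\til Q_\beta(f)
	\geq (1-\e)Q_\infty(f)+c_0-K+\sigma\int U|f|^2\,\d x
	\geq \iint H\,m_f\,\d p\,\d q,
\end{align*}
where $H(p,q):=(1-\e)(p^2+q)+\sigma V(q)-K$.

Apply Lemma~\ref{lem:BL}(b) to $\til B$, with $\psi(\lambda)=L\phi_t(\lambda-t^{2/3}\zeta)$,
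and replace the variables $(p,q)$ by $(t^{1/3}p,t^{2/3}x)$.
On $\Omega_t$ this gives $\til\calG_t\leq t^2I_{t,\e}$, with the deterministic quantity
\begin{align*}
	I_{t,\e} := \frac{L}{2\pi}\int_{-t^{-2/3}}^\infty\int_\R
	\ell_t\big( \zeta+Kt^{-\frac23}-(1-\e)(p^2+x)-\sigma v_*(x) \big)\,\d p\,\d x,
	\qquad
	\ell_t(y) := \tfrac1t\log(1+e^{ty}).
\end{align*}
Restricting the right side of \eqref{eq:CM} to $\Omega_t$ and using \eqref{eq:var}, we obtain
\begin{align}
	\label{eq:lower}
	\Ex\big[e^{-\calG_t}\big] \geq \tfrac14\exp\big( -t^2I_{t,\e}-\tfrac12t^2\norm{v_*}^2 \big).
\end{align}

\medskip
\noindent\textbf{Step 3: passing to the limit.}
As $t\to\infty$, $\ell_t(y)\to y_+$ uniformly in $y$.
For $t\geq1$ we have $\ell_t(y)\leq\log(1+e^y)\leq e^y$,
so the integrand of $I_{t,\e}$ is dominated by $e^{\zeta+K-(1-\e)(p^2+x)}\ind_{\{x>-1\}}$.
Dominated convergence, first in $t$ and then in $\e$, gives
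\begin{align*}
	\lim_{\e\downarrow0}\lim_{t\to\infty}I_{t,\e}
	= \lim_{\e\downarrow0}\frac{L}{2\pi}\int_0^\infty\!\!\int_\R \big( \zeta-(1-\e)(p^2+x)-\sigma v_*(x) \big)_+\,\d p\,\d x
	= \int_0^\infty F(x+\sigma v_*(x))\,\d x.
\end{align*}
Together with \eqref{eq:lower} and \eqref{eq:value}, this proves
$\liminf_{t\to\infty}t^{-2}\log\Ex[e^{-\calG_t}]\geq-J(\zeta)$.

\subsection{Upper bound}
\label{sect:upper}
The upper bound follows from an inequality that holds at each fixed time.

\begin{proposition}
\label{prop:up}
For all $t,\zeta,\beta,L\in(0,\infty)$,
\begin{align*}
	\Ex\Big[ \exp\Big( -L\sum_{k=1}^\infty\phi_t\big(\lambda_k(\sao_\beta)-t^{\frac23}\zeta-c_0\big) \Big) \Big] \leq e^{-t^2J(\zeta)}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\psi(\lambda):=L\phi_t(\lambda-t^{2/3}\zeta-c_0)$ and $S:=\sum_k\psi(\lambda_k)$.
Lemma~\ref{lem:BL}(a), formula \eqref{eq:energy} and the inequality $\phi_t(\lambda)\geq t^{1/3}(-\lambda)_+$ give, almost surely,
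\begin{align*}
	S \geq \frac{Lt^{\frac13}}{2\pi}\int_0^\infty\!\!\int_\R \big( t^{\frac23}\zeta-p^2-q-\sigma W(q) \big)_+\,\d p\,\d q
	= t^2\int_0^\infty F(x+\sigma w(x))\,\d x,
\end{align*}
where $w(x):=t^{-2/3}W(t^{2/3}x)$. By \eqref{eq:tangent} and \eqref{eq:value},
\begin{align*}
	S \geq t^2J(\zeta)+\tfrac12t^2\norm{v_*}^2-t^2\int_0^\infty v_*(x)w(x)\,\d x.
\end{align*}
Recall that $W(q)=-\int(g^2)'(x-q)B(x)\,\d x$. Undoing the scaling and applying Fubini's theorem, we find
\begin{align*}
	t^2\int_0^\infty v_*(x)w(x)\,\d x = \int_0^\infty V(q)W(q)\,\d q = -\int_0^\infty U'(x)B(x)\,\d x = X.
\end{align*}
By \eqref{eq:var}, $\Ex[e^X]\leq\exp(\frac12t^2\norm{v_*}^2)$. Therefore $\Ex[e^{-S}]\leq e^{-t^2J(\zeta)}$.
\end{proof}

Now let $\zeta'\in(0,\zeta)$. For large $t$ we have $t^{2/3}\zeta\geq t^{2/3}\zeta'+c_0$.
Since $\phi_t$ is decreasing, Proposition~\ref{prop:up} at $\zeta'$ gives $\Ex[e^{-\calG_t}]\leq e^{-t^2J(\zeta')}$.
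Letting $t\to\infty$ and then $\zeta'\uparrow\zeta$, we get
$\limsup_{t\to\infty}t^{-2}\log\Ex[e^{-\calG_t}]\leq-J(\zeta)$.
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:kpz} and Corollary~\ref{cor:half}}
\label{sect:kpz}
We treat the two cases together. Let $(Y_t,b,\beta,L)$ stand for
\begin{align*}
	\big( h(2t,0)+\tfrac{t}{12},\,1,\,2,\,1 \big)
	\qquad\text{or}\qquad
	\big( h^\hf(2t,0)+\tfrac{t}{12},\,\tfrac14,\,1,\,\tfrac12 \big).
\end{align*}
In both cases $2L=\beta$, so $J(\zeta)=L\rate(-\zeta)$.
Put $\Lambda_t(\zeta):=\Ex[\exp(-be^{Y_t+t\zeta})]$.
By \eqref{eq:BG} or \eqref{eq:BBCW}, Theorem~\ref{thm:main} says that $t^{-2}\log\Lambda_t(\zeta)\to-J(\zeta)$ for every $\zeta>0$.
For $\delta>0$, splitting the expectations according to whether $Y_t<-\zeta t$ gives
\begin{align}
	\label{eq:sandwich}
	\Lambda_t(\zeta+\delta)-\exp(-be^{\delta t})
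	\leq \Pr[Y_t<-\zeta t]
	\leq e^b\Lambda_t(\zeta).
\end{align}
The term $\exp(-be^{\delta t})$ is negligible compared with $\Lambda_t(\zeta+\delta)=e^{-O(t^2)}$.
Hence every limit point of $t^{-2}\log\Pr[Y_t<-\zeta t]$ lies in $[-J(\zeta+\delta),-J(\zeta)]$.
Since $J$ is continuous, sending $\delta\downarrow0$ proves Theorem~\ref{thm:kpz} and Corollary~\ref{cor:half}.

Finally, Proposition~\ref{prop:up} says that $\Lambda_t(\zeta+c_0t^{-2/3})\leq e^{-t^2J(\zeta)}$ for all $t,\zeta>0$.
Combined with the second inequality in \eqref{eq:sandwich}, this gives \eqref{eq:finite} and its half-line version. \qed

\end{document}
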